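# How tall and how wide a critical tree can be

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the growth rates of the height and the width of size-conditioned critical Bienaymé trees, over all offspring distributions. Among regular sequences, we determine which pairs of rates occur; the rate of the height is always an explicit functional of the rate of the width. A nondecreasing sequence is the order of a height if and only if it is $\omega(\ln n)$ and grows no faster than $\sqrt n$ on any range of scales. It is the normalization in a law of large numbers for a height if and only if it is $\omega(\ln n)$ and slowly varying. This answers questions of Addario-Berry, Donderwinkel and Kortchemski.

## 1. Introduction

Call a probability measure $\mu$ on $\mathbb Z_+$ *critical* if it has mean $1$ and $\mu_1<1$. Let $T_n$ be a $\mu$-Bienaymé tree conditioned to have $n$ vertices; limits are always along the $n$ for which it exists. Write $\mathsf H$ for the height of a tree and $\mathsf W$ for its width, the size of its largest generation. Addario-Berry, Donderwinkel & Kortchemski [5, Theorem 1.1] proved that for every critical $\mu$,
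$$\mathsf H(T_n)=\omega_{\mathbf P}(\ln n)\qquad\text{and}\qquad \mathsf W(T_n)=o_{\mathbf P}(n).\tag{1.1}$$
They asked which growth rates actually occur, both up to tight factors and in the sense of convergence in probability [5, Section 6].

Write $X_n=\Theta_{\mathbf P}(a_n)$ if $X_n/a_n$ and $a_n/X_n$ are tight, and $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$. A positive sequence is *regular* if $a_m\asymp a_n$ uniformly over $n\le m\le 2n$. It is *almost increasing* if $\inf_{m\ge n}a_m/a_n$ is bounded away from $0$, and *almost decreasing* if its reciprocal is almost increasing. Our first result describes the joint behaviour of height and width.

**Theorem 1.1.** *Let $(h_n)$ and $(w_n)$ be regular. There is a critical $\mu$ with $\mathsf H(T_n)=\Theta_{\mathbf P}(h_n)$ and $\mathsf W(T_n)=\Theta_{\mathbf P}(w_n)$ if and only if $w_n=o(n)$, the sequence $w_n/\sqrt n$ is almost increasing, and*
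$$h_n\asymp\sum_{j=1}^n\frac1j\,\min_{j\le k\le n}\frac{k}{w_k}.\tag{1.2}$$

So the sequence of widths determines the sequence of heights, by a formula that does not involve $\mu$. The next two theorems concern the height alone and assume nothing about the width.

**Theorem 1.2.** *Let $(h_n)$ be positive and nondecreasing. There is a critical $\mu$ with $\mathsf H(T_n)=\Theta_{\mathbf P}(h_n)$ if and only if $h_n/\ln n\to\infty$ and $h_n/\sqrt n$ is almost decreasing.*

**Theorem 1.3.** *Let $(h_n)$ be positive and nondecreasing. There is a critical $\mu$ with $\mathsf H(T_n)/h_n\to1$ in probability if and only if $h_n/\ln n\to\infty$ and $(h_n)$ is slowly varying.*

The orders of height and width are classical when $\mu$ has finite variance [9, 14] or is attracted to a stable law of index in $(1,2]$ [10, 13]. In the Cauchy case, a law of large numbers was proved in [5] under a local assumption, building on [15]. The search for bounds valid for all $\mu$ goes back to [12] and was taken up in [2, 3]. Addario-Berry & Donderwinkel [4] showed that the height is always $O_{\mathbf P}(\sqrt n)$. Donderwinkel & Khanfir [8] showed that height times width is always $O_{\mathbf P}(n\ln n)$. Blanc-Renaudie [6] bounded the height of a tree with given degrees from above by an integral of the kind used in Section 2.

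These universal bounds treat one size at a time, whereas the conditions above relate trees of different sizes. This is the main difficulty, since no local limit theorem is available for general $\mu$. We instead view the subtree sizes along a branch as a renewal bridge, and compare bridges of different lengths by exponential tilting. For the converse we build $\mu$ scale by scale. Lacunary constructions appear in [5, Section 5], where they control the tree along a subsequence; ours has to control it at every size.

**Examples.**

– If $k/w_k$ is almost increasing, (1.2) reads $h_n\asymp\sum_{j\le n}1/w_j$. Thus $w_n=n^{1/\alpha}$ gives the stable height $n^{1-1/\alpha}$, and $w_n=n/(\ln n)^\beta$ gives the height $(\ln n)^{1+\beta}$ found in [5].

– Given $f(n)\to\infty$, take $w_n=n/a_n$ with $a_n\uparrow\infty$ slowly enough. Then $\mathsf H(T_n)=o_{\mathbf P}(f(n)\ln n)$ and $\mathsf W(T_n)=\omega_{\mathbf P}(n/f(n))$ along the full sequence, which answers the first question of [5].

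– The height can have order $n^{1/3}$, but for no critical $\mu$ does $\mathsf H(T_n)/n^{1/3}$ tend to a positive constant.

– The fourth question of [5] asks whether every slowly varying $h_n=\omega(\ln n)$ is a height under their local Cauchy assumption. It is not. In [5, Theorem 1.3] the height is asymptotic to a convex function, vanishing at $0$, of a quantity asymptotic to $\ln n$. Hence $h_{n^3}\ge(2-o(1))h_n$, which fails if $h$ is constant on infinitely many intervals $[n,n^3]$. Theorem 1.3 shows that for nondecreasing $h$ the answer becomes yes once that assumption is dropped.

**Outline.** Section 2 collects auxiliary estimates for trees with given degrees. Section 3 proves that the conditions in the three theorems are necessary, and Section 4 that they are sufficient. Section 5 lists open problems.

## 2. Trees with given degrees and their codings

Conditionally on its degrees (numbers of children), a uniformly labelled $T_n$ is a uniform rooted tree with those degrees [4, Proposition 8]. In this section $T$ is a uniform rooted tree with degrees $d_1,\dots,d_n$. Its number $L$ of leaves exceeds a large absolute constant, and $c,C>0$ are absolute constants. For $s\in[0,1]$ let $g_s(k)=sk-1+(1-s)^k$, and set
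$$\sigma^2=\sum_id_i(d_i-1),\qquad \rho(s)=\sum_i g_s(d_i),\qquad \Phi=n\int_0^1\frac{\mathrm ds}{1+\rho(s)}.$$
We have $sk-1\le g_s(k)\le\min(sk,s^2k^2)$, and $g_s(k)\asymp\min(sk,s^2k^2)$ for $k\ge2$. The function $\rho(s)/s$ is nondecreasing, and $\rho(s)/s^2$ is nonincreasing with limit $\sigma^2/2$ at $0$. Also $\rho(1)=L-1$, $\rho(1/\sigma)\asymp1$ and $n/\sigma\ge1$.

### 2.1. Two codings by sequences

Let $V=(V_1,\dots,V_{n-1})$ be a uniform sequence containing each $i$ exactly $d_i$ times. Call $k$ a *repeat* if $V_k\in\{V_1,\dots,V_{k-1}\}$. Let $R(k)$ be the number of repeats up to $k$, and put
$$S=\sum_{k=1}^{n-1}\frac1{1+R(k)}.$$

The Foata–Fuchs bijection ([11]; see [5, Section 4.3]) turns $V$ into a copy of $T$. In this copy, the path from the $i$th leaf to the subtree spanned by the root and the earlier leaves has length $\#\{k\ge1:R(k)=i-1\}$. Let $e_i$ be the mean of this length. The leaves are exchangeable, so $e_i$ is nonincreasing, $e_1$ is the mean depth of a uniform leaf, and $\mathbf ES=\sum_ie_i/i$.

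The second coding is a queue version of the Prüfer code, as in [7]. Start a first-in first-out queue with the leaves in increasing order. For $k=n-1,\dots,1$, remove the head of the queue and make $V_k$ its parent; then append $V_k$ if $k$ is not a repeat. The queue has $1+R(k)$ elements before step $k$, so it never empties. The resulting tree determines $V$, so this is again a bijection.

Vertices pass through the queue in rounds, and round $h$ consists of those whose subtree has height $h$. Hence $\mathsf H(T)$ is distributed as the number $\tau$ of iterations of $a\mapsto a-1-R(a)$ needed to go from $n-1$ to $0$.

### 2.2. Height, width and the depth of a leaf

**Lemma 2.1.** *We have $\mathbf E|\mathsf H(T)-\Phi|\le Cn/\sigma+\ln n$ and $|\mathbf ES-\Phi|\le Cn/\sigma$.*

*Proof.* Consider one iteration $a\mapsto a'$, and put $x=1+R(a)$ and $x'=1+R(a')$. For $0\le i<x$ we have $\max(x-i,x')\le1+R(a-i)\le x$. So the terms of $S$ with $a'<k\le a$ have a sum between $1$ and $1+\ln(x/x')$. Telescoping gives $\tau\le S\le\tau+\ln n$.

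As in [6], we pass to continuous time. Generate $V$ by giving its $n-1$ entries independent uniform times in $[0,1]$, and let $\tilde R(s)$ count the repeats by time $s$. Its mean is $\rho(s)$. The spacings between the times are independent of $V$ and have mean $1/n$, so
$$\mathbf E\Big[n\int_0^1\frac{\mathrm ds}{1+\tilde R(s)}\,\Big|\,V\Big]=S+1,\qquad n\int_0^1\mathbf P(\tilde R(s)=i-1)\,\mathrm ds=e_i+\mathbf 1_{i=1}.\tag{2.1}$$

The variable $Z=\tilde R(s)$ is a function of independent bits. Setting one bit to zero lowers $Z$ by $0$ or $1$, and these decrements sum to at most $2Z$. For such a function the Efron–Stein inequality gives $\operatorname{Var}Z\le2\mathbf EZ$, and McDiarmid & Reed [18] give $\mathbf P(Z\le\mathbf EZ-x)\le\exp(-x^2/(4\mathbf EZ+2x/3))$. Thus
$$\operatorname{Var}\tilde R(s)\le2\rho(s),\qquad \mathbf P(\tilde R(s)\le\rho(s)/2)\le e^{-\rho(s)/18}.\tag{2.2}$$
It follows that $\mathbf E|(1+\tilde R)^{-1}-(1+\rho)^{-1}|\le C(1+\rho)^{-3/2}$. Since $\rho(s)\ge cs\sigma$ for $s\ge1/\sigma$, integration yields $\mathbf E|S+1-\Phi|\le Cn/\sigma$. ∎

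**Lemma 2.2.** *We have $e_1\asymp n/\sigma$, and $e_l\le C\sqrt{i/l}\,e_i$ for $1\le l\le i\le L/5$.*

*Proof.* Define $s_i$ by $\rho(s_i)=i$. Then $s_1\asymp1/\sigma$ and $s_l\le s_i\sqrt{l/i}$, so it suffices to prove $e_i\asymp ns_i/i$. By (2.1), (2.2) and the bound $\rho(s)\ge is/s_i$ for $s\ge s_i$,
$$ie_i\le n\int_0^1\mathbf P(\tilde R(s)<i)\,\mathrm ds\le Cns_i.$$
If $i$ exceeds a constant and $s\in[s_{2i},s_{4i}]$, then $\mathbf P(i\le\tilde R(s)<8i)\ge1/2$ by (2.2). So $7ie_i\ge n(s_{4i}-s_{2i})/2\ge cns_i$. Bounded $i$ follow by monotonicity. ∎

Let $x$ be a uniform leaf, and call the path from $x$ to the root the *spine*. Let $L_v$ be the number of leaves in the subtree of $v$. Let $G(y)$ be the expected number of non-root spine vertices with $L_v\le y$.

**Lemma 2.3.** *There is a constant $y_*$ such that $G(y')\le C\sqrt{y'/y}\,G(y)$ whenever $y_*\le y\le L$ and $y'\ge y$. Moreover, summing over the non-root spine vertices,*
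$$\mathbf ES=\mathbf E\sum_v\ln(L/L_v)+O(n/\sigma).$$

*Proof.* We have $e_i=\mathbf E\sum_v\chi_i(L_v)$, where $\chi_i(l)$ is the probability that a uniform $(i-1)$-subset of an $(L-1)$-set avoids $l-1$ given elements. With $z=(i-1)(l-1)/(L-1)$ we have $1-z\le\chi_i(l)\le e^{-z}$. Hence $\sum_{i\le L}\chi_i(l)/i=\ln(L/l)+O(1)$, which gives the second claim.

The lower bound on $\chi_i$ also gives $G(y')\le2e_{\lceil L/2y'\rceil}$. Take $i=\lceil KL/y\rceil+1$ for a large constant $K$, and $y_*=10K$. By Lemma 2.2,
$$G(y')\le C\sqrt{Ky'/y}\;e_i\qquad(y'\ge y).$$
The upper bound on $\chi_i$ then gives
$$e_i\le G(y)+\sum_{b\ge0}e^{-K2^{b-1}}G(2^{b+1}y)\le G(y)+e_i/2$$
for $K$ large. So $e_i\le2G(y)$, and the first claim follows. ∎

Part (ii) of the next lemma is essentially known; see [1, 8, 17].

**Lemma 2.4.**

*(i) For $\eta>0$, $\mathbf P(\mathsf H(T)\le\eta n/\sigma)\le C\eta^2$.*

*(ii) If $L/n$ is bounded away from $0$, then $\mathsf W(T)=\Theta_{\mathbf P}(\sigma)$, uniformly in the degrees.*

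*(iii) If $n/\sigma\ge C$, then $\mathbf P(|\mathsf H(T)-z|\le cn/\sigma)\le3/4$ for every $z$.*

*Proof.* Let $Y_1<Y_2$ be the first two repeats. Then $\mathbf P(Y_1\le k)\le\mathbf ER(k)\le Ck^2\sigma^2/n^2$. In the Foata–Fuchs coding the first leaf has depth $Y_1-1\ge Y_1/2$, which proves (i).

For (ii), half of the leaves lie within twice the average leaf depth, and that average has mean $e_1\le Cn/\sigma$. This gives the lower bound. The width is at most one plus the maximum of the breadth-first walk. That walk is the Vervaat transform of a bridge $(s_k)$ whose steps are the $d_i-1$ in uniform order [5, Section 2]. Apply Doob's inequality to the martingale $(s_k+k/n)/(n-k)$ for $k\le n/2$, and likewise to the reversed bridge. This gives $\mathbf E\max_ks_k^2\le C\sigma^2$.

For (iii), condition on $Y_2$, on $(V_k)_{k\ge Y_2}$ and on the multiset of earlier entries. Then $Y_1$ is the larger of two distinct uniform elements of $\{1,\dots,Y_2-1\}$. The orbit defining $\tau$ is determined until it first drops below $Y_2$, which it does at a point at least $Y_2-3$. It then takes steps of size $2$ until it passes $Y_1$, and of size $1$ afterwards. So $\tau$ equals a conditionally deterministic number plus $Y_1/2+O(1)$. Since $Y_2\ge c'n/\sigma$ with probability at least $3/4$ for a small constant $c'$, the claim follows. ∎

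## 3. No other growth rates occur

Throughout this section $\mu$ is an arbitrary critical distribution, and constants may depend on it.

### 3.1. The spine is a renewal bridge

Let $\mathbf P_n^*$ be the law on pairs $(t,x)$, with $t$ a plane tree of size $n$ and $x$ a leaf of $t$, that is proportional to $\prod_{v\in t}\mu_{\deg v}$. The law of $t$ has density $L/\mathbf EL$ with respect to that of $T_n$.

Put $c_0=\mu_0/2$. By [5, Lemma 4.1], $n$ independent samples from $\mu$ sum to $n-1$ with probability $e^{-o(n)}$. A Chernoff bound therefore gives
$$\mathbf P(T_n\text{ has fewer than }c_0n\text{ leaves})\le Ce^{-cn}.\tag{3.1}$$
So the density is bounded, and statements in probability about $T_n$ remain true under $\mathbf P_n^*$.

Write $t_v$ for the subtree of $v$. Passing from a spine vertex to its parent adds the parent and the subtrees of its other children. Let $p_i$ be the total weight of such additions with $i$ vertices, so that $\sum_ip_i=\sum_kk\mu_k=1$. Set $u_k=\sum_{r\ge0}p^{*r}(k)$.

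Under $\mathbf P_n^*$, the values $|t_v|-1$ along the spine are the epochs of a $p$-renewal process conditioned to hit $n-1$. In particular,
$$\mathbf P_n^*(\text{the $r$th epoch is }i)=p^{*r}(i)\,u_{n-1-i}/u_{n-1}.\tag{3.2}$$
Given that a spine vertex $v$ has $|t_v|=k$, the pair $(t_v,x)$ has law $\mathbf P_k^*$. Hence, by (3.1), the sum over the spine
$$B=\sum_v|t_v|\mathbf 1\{L_v<c_0|t_v|\}$$
satisfies $\sup_n\mathbf E_n^*B<\infty$.

Let $N(s)$ be the number of epochs in $[0,s]$. A bar denotes conditional expectation given the multiset of degrees. We write
$$\bar Y=\int_1^n\bar N(s)\,\frac{\mathrm ds}s.$$

**Lemma 3.1.** *Under $\mathbf P_n^*$, for large $n$ and on the event $L\ge c_0n$, the following hold.*

*(i) The conditional expectation of $|\mathsf H-\bar Y|$ given the degrees is at most $C(n/\sigma+\bar B+\ln n)$.*

*(ii) $\bar N(n)\asymp n/\sigma$, and $\bar N(s')\le C\sqrt{s'/s}\,(\bar N(s)+\bar B)$ for $C\le s\le s'\le n$.*

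*Proof.* First, $\bar N(n)=e_1+1\asymp n/\sigma$. Next,
$$\int_1^nN(s)\frac{\mathrm ds}s=\sum_v\Big(\ln\frac n{|t_v|}+O(1)\Big),\qquad\Big|\ln\frac n{|t_v|}-\ln\frac L{L_v}\Big|\le C+|t_v|\mathbf 1\{L_v<c_0|t_v|\}.$$
So (i) follows from Lemmas 2.1 and 2.3. Finally, $\bar N(s')\le1+G(s'+1)$ and $G(c_0s)\le\bar N(s)+\bar B$, and Lemma 2.3 gives (ii). ∎

### 3.2. Comparing trees of different sizes

For $n\ge j_0:=\min\{i:p_i>0\}$, define $\theta_n\ge0$ by $\sum_{i\le n}p_ie^{\theta_ni}=1$. The sequence $(\theta_n)$ is nonincreasing. Let $p^{(n)}$ be the law $(p_ie^{\theta_ni})_{i\le n}$ and let $U^{(n)}$ be its renewal measure. For $s\le n$ put
$$\Lambda_n(s)=U^{(n)}[0,s]=\sum_{i\le s}u_ie^{\theta_ni},\qquad\lambda_n=\Lambda_n(n),\qquad A_n=\int_1^n\Lambda_n(s)\frac{\mathrm ds}s.$$

Restarting the renewal process at its first epoch in an interval gives two facts.

- (F1) For $j\le n$, any $j+1$ consecutive integers have $U^{(n)}$-mass at most $\Lambda_n(j)$.
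- (F2) Any $2n$ consecutive nonnegative integers have $U^{(n)}$-mass at least $\lambda_n$.

The following comparison is the heart of this section. It shows that $\Lambda_n$ is attained from both sides by suitable sizes.

**Proposition 3.2.** *For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that the following hold for all large $n$.*

*(a) For each integer $a\ge n$ there is a random size $M\in(a,a+n/\delta]$ with*
$$\mathbf E\,\mathbf E_M^*N(s)\le(1+\varepsilon)\Lambda_n(s)\qquad\text{for all }s\le n.$$

*(b) There is a random size $M\in[\delta n,n]$ with*
$$\mathbf E\,\mathbf E_M^*\min\big(N(s),\Lambda_n(s)/\delta\big)\ge(1-\varepsilon)\Lambda_n(s)\qquad\text{for all }s\le\delta n.$$

**Lemma 3.3.** *For $j_0\le j\le n$ we have $\frac1{22}\min_{j\le k\le n}\lambda_k\le\Lambda_n(j)\le\min_{j\le k\le n}\lambda_k$.*

We first deduce the necessity statements, and prove these two results in Section 3.3. Put $A_n^\delta=\int_1^{\delta n}\Lambda_n(s)\,\mathrm ds/s$. By (F1), $\Lambda_n(s')\le3(s'/s)\Lambda_n(s)$ for $1\le s\le s'\le n$. So for fixed $\delta$ we have $\Lambda_n(\delta n)\asymp\lambda_n$, $A_n^\delta\asymp A_n$ and $\lambda_n\le CA_n$.

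*Proof of necessity in Theorem 1.2.* Suppose that $\mathsf H(T_n)=\Theta_{\mathbf P}(h_n)$, with $h$ either nondecreasing or regular. Then $\ln n=o(h_n)$ by (1.1), and $n/\sigma=O_{\mathbf P}(h_n)$ by Lemma 2.4(i). Hence $\bar Y=O_{\mathbf P}(h_n)$ by Lemma 3.1(i).

Apply Proposition 3.2 with $\varepsilon=1/6$. Let $Z$ be the conditional expectation, given the degrees, of $\int_1^{\delta n}\min(N(s),\Lambda_n(s)/\delta)\,\mathrm ds/s$. By (b), some size $k\in[\delta n,n]$ satisfies
$$\mathbf E_k^*Z\ge(1-\varepsilon)A_n^\delta,\qquad\text{while}\qquad0\le Z\le\min(\bar Y,A_n^\delta/\delta).\tag{3.3}$$
So $\mathbf P_k^*(\bar Y\ge A_n^\delta/2)\ge\delta/3$. Tightness gives $A_n\le Ch_k\le C'h_n$.

Now fix $a\ge n$. By (a), some size $m\in(a,a+n/\delta]$ satisfies
$$\mathbf E_m^*\Big[\frac{N(n)}{\lambda_n}+\frac1{A_n}\int_1^nN(s)\frac{\mathrm ds}s\Big]\le3.$$
By Markov's inequality and Lemma 3.1(ii), with $\mathbf P_m^*$-probability at least $1/2$ we have $L\ge c_0m$, $\bar B\le C$, and
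$$m/\sigma\le C\sqrt{m/n}\,\lambda_n,\qquad\bar Y\le C\sqrt{m/n}\,A_n.\tag{3.4}$$
Lemma 3.1(i) and tightness give $h_m\le C\sqrt{m/n}\,A_n+C\ln m$, and the last term is $o(h_m)$. Since $h_a\le Ch_m$ and $m\asymp a$, we have shown that
$$A_n\le Ch_n\qquad\text{and}\qquad h_a\le C\sqrt{a/n}\,A_n\quad(a\ge n).\tag{3.5}$$
Thus $h_n\asymp A_n$, and $h_n/\sqrt n$ is almost decreasing. ∎

*Proof of necessity in Theorem 1.1.* We have $w_n=o(n)$ by (1.1), and $\sigma=\Theta_{\mathbf P}(w_n)$ by Lemma 2.4(ii). So (3.4) and regularity give $a/w_a\le C\sqrt{a/n}\,\lambda_n$ for $a\ge n$.

Conversely, apply (b) at $s=\delta n$. It gives $k\in[\delta n,n]$ with $\mathbf P_k^*(\bar N(k)\ge\Lambda_n(\delta n)/2)\ge\delta/3$. As $\bar N(k)\asymp k/\sigma$, this yields $\lambda_n\le Cn/w_n$.

Hence $\lambda_n\asymp n/w_n$, and $w_n/\sqrt n$ is almost increasing. Formula (1.2) follows from $h_n\asymp A_n$ and Lemma 3.3. ∎

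*Proof of necessity in Theorem 1.3.* If $\mathsf H(T_n)/h_n\to1$, then $n/\sigma=o_{\mathbf P}(h_n)$ by Lemma 2.4(iii). So $\bar Y/h_n\to1$ in probability by Lemma 3.1(i). Fix $\varepsilon\in(0,1/2)$. Then (3.3) gives
$$(1-\varepsilon-o(1))A_n^\delta\le(1+o(1))h_k\le(1+o(1))h_n.$$
By (a) with $a=2n$, some $m\in(2n,2n+n/\delta]$ has $\mathbf E_m^*\int_1^{\delta n}\bar N(s)\,\mathrm ds/s\le(1+\varepsilon)A_n^\delta$. The remaining part of $\bar Y$ is at most $\bar N(m)\ln(m/\delta n)=o_{\mathbf P}(h_m)$. Therefore
$$h_{2n}\le h_m\le(1+\varepsilon+o(1))A_n^\delta.$$
Letting $\varepsilon\downarrow0$ shows that $h_{2n}/h_n\to1$. For a monotone sequence this is slow variation. ∎

### 3.3. Renewal estimates

*Proof of Proposition 3.2.* Write $\theta=\theta_n$ and $U_\varphi(k)=u_ke^{\varphi k}$. Suppose that $M-1$ is sampled from an integer interval $I$ proportionally to $U_\varphi$. By (3.2), the $r$th epoch then equals $i$ with probability
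$$p^{*r}(i)e^{\varphi i}\,U_\varphi(I-i)/U_\varphi(I).\tag{3.6}$$

(a) Take $\varphi=\theta$ and $I=[a,a+2Kn)$, with $K=\lceil1/\varepsilon\rceil$. Splitting a renewal path after its last step larger than $n$ shows that $U_\theta=\nu*U^{(n)}$ for a positive measure $\nu$. By (F1) and (F2),
$$U_\theta[a-n,a)\le\nu[0,a)\lambda_n,\qquad U_\theta(I)\ge K\nu[0,a)\lambda_n.$$
So the ratio in (3.6) is at most $1+\varepsilon$ for $i\le n$. Sum over $r$ and over $i\le s$.

(b) Assume $\varepsilon\le1/6$. It suffices to prove the bound with $1-7\varepsilon$ in place of $1-\varepsilon$. Let $b=\lfloor\varepsilon n\rfloor$, $I=[b,n)$ and $I'=[n-b,n)$.

The ratio $U_\varphi(I')/U_\varphi(I)$ is continuous in $\varphi$ and tends to $0$ as $\varphi\to-\infty$. Take $\varphi=\theta$ if the ratio at $\theta$ is at most $\varepsilon$. Otherwise take $\varphi<\theta$ at which it equals $\varepsilon$. In both cases the ratio in (3.6) is at least $1-\varepsilon$ for $i\le b$, because $I-i\supset I\setminus I'$.

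It remains to show that lowering the tilt from $\theta$ to $\varphi$ costs little, at all scales simultaneously. Fix $j_0\le j\le b/2$; for $j<j_0$ we have $N(j)=\Lambda_n(j)=1$. Put $\beta=\theta_j-\theta\ge0$ and $\Lambda=\Lambda_n(j)\le\lambda_j$. We claim that
$$\theta-\varphi\le4\varepsilon\beta+\frac2n\ln\frac4\varepsilon,\qquad\beta\sum_{i\le j}iU_\theta(i)\le\Lambda.\tag{3.7}$$

For the first bound we may assume $\varphi<\theta$. Since $U_{\theta_j}\ge U^{(j)}$, facts (F1) and (F2) give
$$U_\theta(I')\le\lceil b/j\rceil\lambda_j\le4\lfloor b/2j\rfloor\lambda_j\le4U_{\theta_j}[b,2b).$$
Therefore
$$\varepsilon U_\varphi[b,2b)\le U_\varphi(I')\le e^{-(\theta-\varphi)(n-b)}U_\theta(I')\le4e^{-(\theta-\varphi)(n-b)+2b(\theta_j-\varphi)}U_\varphi[b,2b).$$
Taking logarithms and using $n-3b\ge n/2$ proves the first bound.

For the second we may assume $\beta>0$. Let $q_i=p_ie^{\theta i}\mathbf 1_{i\le j}$, and write $1-\eta$ for its total mass. From $\sum_iq_ie^{\beta i}=1$ we get $\beta\sum_iiq_i\le\eta$. The measure $Q=\sum_rq^{*r}$ has mass $1/\eta$ and equals $U_\theta$ on $[0,j]$. It satisfies $iQ(i)=\sum_llq_l\,(Q*Q)(i-l)$. Summing over $i\le j$ gives $\sum_{i\le j}iQ(i)\le(\eta/\beta)\,\Lambda/\eta$, as required.

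Now let $j\le\delta n$, with $\delta$ small in terms of $\varepsilon$. By (3.7),
$$U_\varphi[0,j]\ge\Lambda-(\theta-\varphi)\sum_{i\le j}iU_\theta(i)\ge(1-5\varepsilon)\Lambda.$$
Let $r_0=\lceil\Lambda/\varepsilon\rceil\le\Lambda/\delta$, and let $N'$ count the epochs in $[0,j]$ of a $p^{(n)}$-renewal process. Then
$$\sum_{r\ge r_0}\sum_{i\le j}p^{*r}(i)e^{\varphi i}\le\mathbf E(N'-r_0)_+\le\mathbf P(N'>r_0)\,\Lambda\le\varepsilon\Lambda.$$
Summing (3.6) over $r<r_0$ and $i\le j$ shows that $\min(N(j),r_0)$ has mean at least $(1-\varepsilon)(1-6\varepsilon)\Lambda$. ∎

The following elementary fact will be used here and again in Section 4.

**Lemma 3.4.** *Let $\nu_1\ne0$ and $\nu_2$ be measures on the positive integers, with $\nu_2$ supported on $[z,\infty)$, and put $F_i(\varphi)=\sum_k\nu_i(k)e^{\varphi k}$. Suppose that $F_1(\alpha)=1=F_1(\alpha')+F_2(\alpha')$, and let $\beta=F_2(\alpha')$. If $f:=1-F_1(\varphi)>\beta$, then*
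$$\alpha'-\varphi\ge(\alpha-\varphi)(1-\beta/f),\qquad1-F_1(\varphi)-F_2(\varphi)\ge f-\beta e^{-(\alpha'-\varphi)z}.$$

*Proof.* The function $1-F_1$ is concave and decreasing. It takes the values $f,\beta,0$ at the points $\varphi<\alpha'\le\alpha$, which gives the first inequality. The second holds because $F_2(\varphi)\le\beta e^{-(\alpha'-\varphi)z}$. ∎

*Proof of Lemma 3.3.* The upper bound holds because $\theta_n\le\theta_k$. Let $\kappa$ be the minimum in the statement. By Wald's identity, $p^{(k)}$ has mean at most $2k/\kappa$ for $j\le k\le n$. Put
$$k_l=\min(2^lj,n),\qquad x_l=\theta_{k_l}-\theta_n,\qquad f_l=p^{(n)}(k_l,n].$$
The bound on the mean gives $p^{(k_l)}(k_{l-1},k_l]\le4/\kappa$ and $f_0\le2jx_0/\kappa$.

Suppose that $f_0\ge20/\kappa$, so that $jx_0\ge10$. As long as $f_{l-1}\ge16/\kappa$, Lemma 3.4 gives
$$x_l\ge\tfrac34x_{l-1},\qquad f_l\ge f_{l-1}-\tfrac4\kappa e^{-x_lk_{l-1}}\ge f_{l-1}-\tfrac4\kappa e^{-5(3/2)^l}.$$
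By induction $f_l\ge16/\kappa$ for all $l$. This is absurd, since $f_l=0$ once $k_l=n$.

So $f_0<20/\kappa$, and a $p^{(n)}$-step truncated at $j+1$ has mean at most $22(j+1)/\kappa$. Wald's identity now gives $\Lambda_n(j)\ge\kappa/22$. ∎

## 4. All the remaining growth rates occur

### 4.1. The offspring distribution

Let $\gamma$ and $J$ be large absolute constants. Take positive integers $y_l$ and positive reals $m_l$, with $y_0=m_0=1$, and set
$$v_l=m_ly_l,\qquad n_l=y_l/m_l,\qquad\gamma_l=v_l/v_{l-1}.$$
We assume that
$$\gamma_l\ge\gamma,\quad n_l\ge\gamma n_{l-1},\quad m_l\le1/4\quad(l\ge1),\qquad m_l\to0.\tag{4.1}$$
In particular $y_l\ge\gamma y_{l-1}$. Informally, vertices of degree about $y_l$ first appear in $T_n$ when $n\approx n_l$, and they then carry a fraction $m_l$ of the edges.

Children will come in *clusters*. A cluster has a type $l\ge0$, a size $k\ge1$ and a weight $\pi_{l,k}$. At *tilt* $\varphi$, the *mass* of type $l$ is $\sum_kk\pi_{l,k}e^{\varphi k}$, and its *second moment* is $\sum_kk^2\pi_{l,k}e^{\varphi k}$. Let $\Delta_l(\varphi)$ be $1$ minus the total mass of the types $\le l$. This is a concave decreasing function of $\varphi$.

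Put $\pi_{0,k}=\mathbf 1_{k=1}$ and $\alpha_0=0$. For $l\ge1$, define $\alpha_l<\alpha_{l-1}$ and the weights of type $l$ by
$$\Delta_{l-1}(\alpha_l)=m_l,\qquad\pi_{l,k}=\kappa_l\,e^{-(\alpha_l+1/y_l)k}\,\mathbf 1_{k\ge y_l}.$$
Here $\kappa_l\asymp m_l/y_l^2$ is chosen so that type $l$ has mass $m_l$ at tilt $\alpha_l$. Thus $\Delta_l(\alpha_l)=0$.

At any tilt up to $\alpha_l$, the types $\le l$ have total second moment at most $Cv_l$. Consequently
$$\delta_l:=\alpha_{l-1}-\alpha_l\ge\frac{m_l}{Cv_{l-1}}=\frac{\gamma_l}{Cy_l}\ge\frac1{y_l}.\tag{4.2}$$

**Lemma 4.1.** *Let $\varepsilon\in(0,1]$ and $1\le q\le r$. If $\gamma^*:=\inf_{l\ge q}\min(\gamma_l,y_l/y_{l-1})$ is large enough in terms of $\varepsilon$, then*
$$\Delta_{q-1}(\alpha_r)\le(1+\varepsilon)\max_{q\le l\le r}m_l.$$
*In particular this always holds with $\varepsilon=1$.*

*Proof.* Let $m$ be the maximum, and put $f_l=\Delta_l(\alpha_r)$ and $x_l=\alpha_l-\alpha_r$. Suppose that $f_{q-1}>(1+\varepsilon)m$. Since $f_{q-1}-m_q\le Cv_{q-1}x_q$, we have $x_qy_q\ge\varepsilon\gamma^*/C$. As long as $f_{l-1}\ge(1+\varepsilon/2)m$, Lemma 3.4 gives
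$$x_l\ge\varepsilon x_{l-1}/3,\qquad f_l\ge f_{l-1}-me^{-x_ly_l}.$$
By induction $x_ly_l\ge(\varepsilon\gamma^*/C)^{l-q+1}$, and the decrements sum to less than $\varepsilon m/2$. This contradicts $f_r=0$. ∎

Taking $q=1$ shows that $\alpha_\infty=\lim_l\alpha_l\ge-\ln2$. Letting $r$ and then $q$ tend to infinity shows that the total mass at tilt $\alpha_\infty$ is $1$. We let $\mu$ be the law of the total size of a Poisson family of clusters with intensity $\pi_{l,k}e^{\alpha_\infty k}$. It is critical.

For large $n$, write $j_l=n/n_l$ and $i=i(n)=\max\{l:j_l\ge J\}$, and put $\bar m_q=\max_{q\le l\le i}m_l$.

**Proposition 4.2.** *(a) If $\sup_l\gamma_l<\infty$, then $\mathsf W(T_n)=\Theta_{\mathbf P}(\sqrt{nv_i})$ and*
$$\mathsf H(T_n)=\Theta_{\mathbf P}\Big(\int_1^n\min_{0\le l\le i}\sqrt{\frac{\max(t,n_l)}{v_l}}\;\frac{\mathrm dt}t\Big).$$

*(b) If $\gamma_l\to\infty$ and $m_l/m_{l-1}\to1$, then*
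$$\mathsf H(T_n)=(1+o_{\mathbf P}(1))\sum_{q=1}^i\frac{\ln(n_q/n_{q-1})}{\bar m_q}+O_{\mathbf P}(j_i/m_i).$$

We first show how this gives the three theorems.

### 4.2. Choosing the parameters

*Proof of sufficiency in Theorem 1.1.* Let $v(n)=\max_{k\le n}w_k^2/k\asymp w_n^2/n$. If $v$ is bounded, any critical $\mu$ with finite variance works [9, 14].

Otherwise, rescale $w$ so that $v(n)\le n/16$ for all $n$. Fix a large $b$ and let $\tilde n_l$ be the first $n$ with $v(n)\ge b^l$. For $l\ge1$ put
$$y_l=\big\lceil(b^l\tilde n_l)^{1/2}\big\rceil,\qquad m_l=b^l/y_l.$$
Then $v_l=b^l$ and $\tilde n_l\le n_l\le4\tilde n_l$. Since $v$ is regular and $v(n)=o(n)$, condition (4.1) holds for $b$ large.

Moreover $v(k)\asymp v_l$ for $n_l\le k<n_{l+1}$. So $\sqrt{nv_i}\asymp w_n$, and the minimum in Proposition 4.2(a) has the order of $\min_{t\le k\le n}\sqrt{k/v(k)}\asymp\min_{t\le k\le n}k/w_k$. ∎

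*Proof of sufficiency in Theorem 1.2.* Let $\tilde h(x)=\sup_{u\ge0}e^{-u/2}h_{\lfloor e^{x+u}\rfloor}$, normalized so that $\tilde h(0)=1$. Then $\tilde h(\ln n)\asymp h_n$, the function $\tilde h$ is nondecreasing, and $e^{-x/2}\tilde h(x)$ is nonincreasing. Let $x_k$ be the first point where $\tilde h=2^k$, so that $x_k-x_{k-1}\ge2\ln2$. Define
$$a(x)=2^k\max\Big(\frac1{1+x-x_{k-1}},\;e^{-(x_k-x)/2}\Big)\qquad(x_{k-1}\le x<x_k),$$
and put $w_n=n/a(\ln n)$.

This sequence is regular. It is $o(n)$, because $a(x)\ge2^k/(1+x_k)\to\infty$. The function $e^{-x/2}a(x)$ is nonincreasing on each interval. It is almost decreasing overall, because $2^{k'-k}\le2e^{(x_{k'-1}-x_k)/2}$ for $k'>k$. By Theorem 1.1, it remains to check that
$$\int_0^x\min_{[s,x]}a\;\mathrm ds\asymp2^k\qquad(x_{k-1}\le x<x_k,\ k\ge2).$$

On the $k'$th interval, $a$ decreases up to a point $z_{k'}$ and then increases. For $k'\le k$, the decreasing part contributes at most $2^{k'}$, as we see by bounding the minimum by $a(z_{k'}\wedge x)$. The increasing part contributes at most $2^{k'+1}$. This proves the upper bound.

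If $z_k\wedge x\ge x_{k-1}+1$, the interval $[x_{k-1},z_k\wedge x]$ contributes at least $2^{k-1}$. Otherwise $a\ge2^{k-2}$ on all of $[x_{k-1}-1,x]$. This proves the lower bound. ∎

*Proof of sufficiency in Theorem 1.3.* We first smooth $h$. Let $\tilde h$ interpolate the values $\tilde h(k)=h_{\lfloor e^k\rfloor}$ log-linearly. Then $\tilde h(\ln n)\sim h_n$ and $0\le(\ln\tilde h)'\to0$. Choose a positive $C^1$ function $\eta\to0$ with
$$\eta'/\eta\to0,\qquad\int_0^\infty\eta=\infty,\qquad(\ln\tilde h)'/\eta\to0.$$
Put $\xi(x)=\int_0^x\eta$. Define $g$ by $g(\xi(x))=\tilde h(x)$, constant on $(-\infty,0]$, and let $\hat g$ be the convolution of $g$ with $e^{-|\cdot|}/2$. Since $(\ln g)'\to0$, we have $\hat g\sim g$. The form of the kernel gives $0<\hat g'\le\hat g$ and $|(\ln\hat g')'|\le1$. So $F(x)=\hat g(\xi(x))-\hat g(0)$ satisfies
$$F\sim\tilde h,\qquad0<F'=o(F),\qquad(\ln F')'\to0.$$

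Now let
$$a(x)=\sup_{0\le s<x}\frac{F(x)-F(s)}{x-s},$$
the largest average of $F'$ over an interval ending at $x$. Then $a(x)\ge F(x)/x\to\infty$. A fixed initial segment contributes $O(1/x)$ to any such average. Hence $a$ inherits from $F'$ the properties that $a=o(F)$ and that $a(x+u)/a(x)\to1$ locally uniformly in $u$. We claim that
$$\int_0^x\min_{[s,x]}a\;\mathrm ds=F(x).\tag{4.3}$$

For $\lambda>0$, let $s_\lambda$ be the last minimizer of $F(s)-\lambda s$ on $[0,x]$. We have $a(s)\le\lambda$ exactly when this function is at its running minimum at $s$. So $\min_{[s,x]}a>\lambda$ exactly when $s>s_\lambda$, and the integral equals $\int_0^\infty(x-s_\lambda)\,\mathrm d\lambda$. The integrand is almost everywhere the derivative of $\lambda x+\min_{s\le x}(F(s)-\lambda s)$, which increases from $0$ to $F(x)$. This proves (4.3).

Choose $0=x_0<x_1<\cdots$ with gaps tending to infinity so slowly that $a$ and $F$ vary by a factor $1+o(1)$ on $[x_{l-1},x_l+\ln J]$, and that $e^{x_{l+1}-x_l}a(x_l)=o(F(x_l))$. For $l\ge1$ put
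$$y_l=\lceil e^{x_l}/a(x_l)\rceil,\qquad m_l=y_le^{-x_l}.$$
Then $n_l=e^{x_l}$ and $m_l\sim1/a(x_l)$. If $x_1$ and all the gaps are large, (4.1) and the hypotheses of Proposition 4.2(b) hold. By (4.3), the sum in that proposition is asymptotic to $F(x_i)\sim h_n$, and $j_i/m_i=o(h_n)$. ∎

### 4.3. The clusters of the conditioned tree

The degrees of $T_n$ can be sampled as follows. Take a Poisson family of clusters with intensity $n\pi_{l,k}e^{\alpha_\infty k}$, conditioned to have total size $n-1$. Then give each cluster to an independent uniform vertex.

Write $X_l$ for the total size of the clusters of type $l$, and define $X_{<l}$, $X_{\ge l}$ and so on similarly. Let $\mathsf{top}$ be the largest type present. Let $\mathbf Q_r$ be the law of an unconditioned Poisson family of the types $\le r$, with intensity $n\pi_{l,k}e^{\alpha_rk}$.

**Lemma 4.3.** *(i) Given $\mathsf{top}=r\ge1$, the clusters of type $<r$ are stochastically dominated by a Poisson family with intensity $n\pi_{l,k}e^{(\alpha_r+1/y_r)k}$, and hence by $\mathbf Q_{r-1}$.*

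*(ii) If $1\le q\le\min(r,i)$, $\varepsilon\le1/2$ and $\gamma_q\ge C/\varepsilon$, then*
$$\mathbf P\big(X_{\ge q}\le(1-\varepsilon)nm_q\mid\mathsf{top}=r\big)\le C/(\varepsilon^2\gamma_qj_q).$$

*Proof.* The nonempty families of type $r$ with total size $x$ have total weight
$$e^{-(\alpha_r+1/y_r)x}\sum_{b\ge1}\frac{(n\kappa_r)^b}{b!}\,\#\{k_1,\dots,k_b\ge y_r:k_1+\dots+k_b=x\}.$$
The sum is nondecreasing in $x$. As $x=n-1-X_{<r}$, the lower types have the Poisson law in (i), reweighted by a nonincreasing function of the configuration. The Harris inequality, which says that increasing functions of a Poisson process are positively correlated [16, Theorem 20.4], gives the domination. The comparison with $\mathbf Q_{r-1}$ follows from (4.2).

In particular, $X_{<q}$ is dominated by its unconditioned version at tilt $\alpha_q+1/y_q$. That version has mean at most $n(1-m_q)+Cnm_q/\gamma_q$ and variance at most $Cnv_{q-1}$. Chebyshev's inequality gives (ii). ∎

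Next we locate the top type.

**Lemma 4.4.** *(i) There are $\omega_0,\dots,\omega_i$ with $\omega_i=1$ and $\sum_{r<q}\omega_r\le Ce^{-cj_q\gamma_q}$ for $1\le q\le i$, such that the following holds. For $r\le i$, any event $A$ about the types $<r$, and $b\in\{1,2\}$,*
$$\mathbf P(A,\mathsf{top}=r)\le C\omega_r\mathbf Q_r(A),\qquad\mathbf E\Big[\sum_{\text{clusters of type }r}k^b;\ \mathsf{top}=r\Big]\le C\omega_rj_ry_r^b.$$

*(ii) For $r>i$ and $K\ge0$, we have $\mathbf P(\mathsf{top}=r)\le Cj_r$ and $\mathbf P(\mathsf{top}=r,\,X_{>i}\ge(5J+K)y_r)\le Ce^{-K}$.*

*(iii) Under the hypotheses of Proposition 4.2(b), for each $\varepsilon>0$, with probability tending to $1$ we have $\mathsf{top}\in\{i,i+1\}$ and $X_{\mathsf{top}}\le(1+\varepsilon)nm_{\mathsf{top}}$.*

*Proof.* Under $\mathbf Q_r$ with $r\ge1$, the number of clusters of type $r$ is Poisson with mean of order $j_r$. Given that it equals $b\ge1$, the variable $X_r-by_r$ is negative binomial with parameters $b$ and $1-e^{-1/y_r}$. By Stirling's formula, its point probabilities are at most $C/(y_r\sqrt b)$. For large $b$ they are of this order within any bounded number of standard deviations of the mean. Averaging over $b$, and noting that $y_r\sqrt{j_r}=\sqrt{nv_r}$, gives
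$$\mathbf Q_r(X_r=x)\le C\min(j_r,j_r^{-1/2})/y_r\qquad(x\ge1),\tag{4.4}$$
$$\mathbf Q_i(X_i=x)\ge c/\sqrt{nv_i}\qquad\big(|x-nm_i|\le2\sqrt{nv_i}\big).\tag{4.5}$$
The bound (4.4) also holds for $r=0$, where $X_0$ is Poisson.

Let $\Psi_r=n\sum_{l\le r}\sum_k\pi_{l,k}e^{\alpha_rk}-(n-1)\alpha_r$. With a normalizing constant $Z$ that does not depend on $r$,
$$\mathbf P(\,\cdot\,,\mathsf{top}=r)=Z^{-1}e^{\Psi_r}\,\mathbf Q_r(\,\cdot\,,X_r>0,X_{\le r}=n-1).\tag{4.6}$$
Under $\mathbf Q_i$, the variable $X_{<i}$ has mean $n(1-m_i)$ and variance at most $nv_i/4$. So (4.5) gives
$$Z\ge ce^{\Psi_i}/\sqrt{nv_i}.\tag{4.7}$$
A direct computation gives
$$\Psi_l-\Psi_{l-1}=n\sum_k\pi_{l,k}e^{\alpha_lk}+n\int_{\alpha_l}^{\alpha_{l-1}}\Delta_{l-1}(\varphi)\,\mathrm d\varphi-\delta_l.$$
By concavity the integral lies between $\delta_lm_l/2$ and $\delta_lm_l$. With (4.2) we obtain
$$cj_l\gamma_l-\delta_l\le\Psi_l-\Psi_{l-1}\le j_l+n\delta_lm_l.\tag{4.8}$$

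(i) Set $\omega_r=e^{\Psi_r-\Psi_i}\sqrt{v_i/v_r}$. Since $\sum_l\delta_l\le\ln2$ and $\gamma$ is large, (4.8) gives $\omega_r\le2\prod_{l=r+1}^ie^{-cj_l\gamma_l}$. The first inequality follows from (4.4), (4.6) and (4.7).

By the Mecke formula, the expectation in the second is at most
$$C\omega_r\sqrt{nv_r}\sum_kk^b\,n\pi_{r,k}e^{\alpha_rk}\,\mathbf Q_r(X_{\le r}=n-1-k).$$
By (4.4), the event $X_r>0$ contributes at most $Cj_ry_r^b/\sqrt{nv_r}$ to the sum. The event $X_r=0$ contributes at most $e^{-cj_r}\max_kk^bn\pi_{r,k}e^{\alpha_rk}\le Ce^{-cj_r}j_ry_r^{b-1}$, which is at most of the same order.

(ii) Let $\delta=\alpha_i-\alpha_r\ge1/y_r$ and $m=\max_{i<l\le r}m_l$. For $u>0$, the Chernoff bound reads
$$\mathbf Q_r(X_{\le i}\le n-z)\le\exp\big(-u(z-n\Delta_i(\alpha_r-u))\big).$$
Combining it with (4.4) and (4.6)–(4.8), and using $j_l<J$ for $l>i$, we get
$$\mathbf P(\mathsf{top}=r,\,X_{>i}\ge z)\le Cj_r\exp\big(n\delta m-u(z-n\Delta_i(\alpha_r-u))\big).\tag{4.9}$$
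Take $u=\delta$. Concavity and Lemma 4.1 give $\Delta_i(\alpha_r-\delta)\le2\Delta_i(\alpha_r)\le4m$. So the exponent is at most $-\delta(z-5nm)$.

For $i<l\le r$ we have $nm_l=\sqrt{j_lnv_l}\le\sqrt{Jj_r}\,y_r\le Jy_r$. This gives the second bound. Taking $z=y_r$ gives the first when $j_r\le1/(25J)$, and otherwise the first is trivial.

(iii) Here $n_l/n_{l-1}\to\infty$, so $\mathsf{top}\in\{i,i+1\}$ with high probability by (i) and (ii). If $\mathsf{top}=i$, the bound on $X_i=n-1-X_{<i}$ follows from (i) and Chebyshev's inequality, since $X_{<i}$ has $\mathbf Q_i$-variance at most $C(nm_i)^2/\gamma_i$.

Now let $r=i+1$ and $\delta=\delta_r$. We first check that $\delta y_i\to\infty$. Suppose that $\delta y_i\le K$ along a subsequence. In passing from tilt $\alpha_i$ to $\alpha_r$, type $i$ would lose mass at most $(1-c_K)m_i$, for some $c_K>0$. The lower types would lose at most $C\delta v_{i-1}=o(m_i)$. But the total loss is $m_r\sim m_i$, a contradiction.

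Therefore $\Delta_i(\alpha_r+\delta/2)\ge m_i(1-e^{-\delta y_i/2})\sim m_r=\Delta_i(\alpha_r)$. By concavity, $\Delta_i(\alpha_r-4\delta/\varepsilon)\le(1+\varepsilon/2)m_r$ for large $n$. Now (4.9), with $u=4\delta/\varepsilon$ and $z=(1+\varepsilon)nm_r$, gives the bound
$$Cj_re^{-n\delta m_r}\le Cj_re^{-cj_r\gamma_r}\le C/\gamma_r\to0.\qquad∎$$

### 4.4. From clusters to height and width

*Proof of Proposition 4.2.* We have $0\le g_s(k+k')-g_s(k)-g_s(k')\le s^2kk'$. Hence
$$\sum_{\text{clusters}}g_s(k)\le\rho(s)\le\sum_{\text{clusters}}g_s(k)+s^2\Xi,$$
where $\Xi$ is the sum of $kk'$ over the pairs of clusters given to the same vertex. Note that $\mathbf E\Xi\le n/2$.

By Lemmas 2.1 and 2.4, together with (1.1) and (3.1),
$$\mathsf W=\Theta_{\mathbf P}(\sigma),\qquad\mathsf H=\Phi+O_{\mathbf P}(n/\sigma+\ln n),\qquad\Phi=O_{\mathbf P}(\mathsf H).$$
Also $n/\sigma\le C\Phi$. So it suffices to estimate $\sigma$ and $\Phi$.

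(a) Put $\Gamma(s)=\max_{0\le l\le i}\min(m_l,sv_l)$. Fix $K\ge J$, and let $q_K$ be the largest $q$ with $j_q\ge K$. By Lemmas 4.3 and 4.4, the event $\mathcal G$ on which the following hold has probability at least $1-C/K$:

- $\mathsf{top}\ge q_K$ and $j_{\mathsf{top}}\ge1/K$;
- $X_{\ge q}\ge nm_q/2$ for $1\le q\le q_K$;
- $X_{>i}\le(5J+K)y_{\mathsf{top}}$.

On $\mathcal G$ the indices $q_K$, $i$ and $\mathsf{top}$ differ by at most $C_K$. The corresponding $v_l$ are therefore comparable, and $X_{>i}\le C_K\sqrt{nv_i}$. We claim that for all $s$,
$$\rho(s)\ge c_K\,ns\Gamma(s)\ \text{ on }\mathcal G,\qquad\mathbf E[\rho(s);\mathcal G]\le C_K\,ns\Gamma(s).\tag{4.10}$$

For $1\le q\le q_K$ we have $\rho(s)\ge csX_{\ge q}\min(1,sy_q)\ge cns\min(m_q,sv_q)$. The other terms of $\Gamma$, with $l=0$ or $q_K<l\le i$, are at most constant multiples of those with $l=1$ and $l=q_K$ respectively. This proves the lower bound.

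For the upper bound, $s^2\mathbf E\Xi\le ns\Gamma(s)$, and we split the clusters into three groups.

- The types $>i$ contribute at most $\min(sX_{>i},s^2X_{>i}^2)$. This is at most $C_Kns\min(m_i,sv_i)$, because $nm_i\ge\sqrt{nv_i}$.
- If $\mathsf{top}\le i$, the top type contributes at most $Cns\Gamma(s)$ in expectation, by Lemma 4.4(i).
- Given $\mathsf{top}$, the remaining types are dominated by $\mathbf Q_p$ with $p=\min(\mathsf{top}-1,i)$. Let $q$ be the first index with $y_q>1/s$. Under $\mathbf Q_p$, the types $<q$ contribute at most $Cns^2v_{\min(q-1,p)}$ in mean. By Lemma 4.1, the types $q,\dots,p$ contribute at most $2ns\max_{q\le l\le p}m_l$. Both are at most $Cns\Gamma(s)$.

This proves (4.10). Dividing by $s^2$ and letting $s\downarrow0$ gives $\sigma^2=\Theta_{\mathbf P}(nv_i)$.

Let $\Phi_0=n\int_0^1(1+ns\Gamma(s))^{-1}\mathrm ds$. On $\mathcal G$ we have $\Phi\le C_K\Phi_0$. By Cauchy–Schwarz,
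$$\Phi_0^2\le\Phi\cdot n\int_0^1\frac{1+\rho(s)}{(1+ns\Gamma(s))^2}\,\mathrm ds,$$
and the last factor has expectation at most $C_K\Phi_0$ on $\mathcal G$. So $\Phi=\Theta_{\mathbf P}(\Phi_0)$.

Finally, $s\Gamma(s)<1/t$ exactly when $st<\min_{l\le i}\sqrt{\max(t,n_l)/v_l}$. Fubini's theorem then gives
$$\Phi_0\asymp\int_0^1\min\Big(n,\frac1{s\Gamma(s)}\Big)\mathrm ds=1+\int_1^n\min_{l\le i}\sqrt{\frac{\max(t,n_l)}{v_l}}\;\frac{\mathrm dt}t.$$
The last integral is at least $\ln n$, so (a) follows.

(b) Let $\Sigma$ be the sum in the statement. Fix a small $\varepsilon$, and then a large $q_0$. Let $\mathcal G$ be the event of Lemma 4.4(iii), intersected with the event that $X_{\ge q}\ge(1-\varepsilon)nm_q$ for all $q_0\le q\le i$. Since $\sum_{q\le i}1/(\gamma_qj_q)\to0$, Lemma 4.3(ii) shows that $\mathbf P(\mathcal G)\to1$. On $\mathcal G$ we have $X_{\ge q}\ge(1-\varepsilon)n\bar m_q$ for $q_0\le q\le i$.

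Given $\mathsf{top}=r\in\{i,i+1\}$, Lemma 4.3(i) bounds the expected total size of the types $q,\dots,r-1$ by
$$n\big(\Delta_{q-1}(\alpha_r)-m_r\big)+Cnm_r/\gamma_r.$$
Together with Lemma 4.1 and the bound on $X_{\mathsf{top}}$, this gives $\mathbf E[X_{\ge q};\mathcal G]\le(1+C\varepsilon)n\bar m_q$. Lemma 4.3(i) also bounds the expected sum of squared sizes of the types $<q$ by $Cnv_{q-1}$.

Let $I_q=[1/(\varepsilon y_q),\,\varepsilon/y_{q-1}]$. For $q_0\le q\le i$ and $s\in I_q$ we have $ns\bar m_q\ge1/\varepsilon$. The bounds $sk-1\le g_s(k)\le\min(sk,s^2k^2)$ now yield
$$\rho(s)\ge(1-2\varepsilon)ns\bar m_q\ \text{ on }\mathcal G,\qquad\mathbf E[1+\rho(s);\mathcal G]\le(1+C\varepsilon)ns\bar m_q.$$

Let $\Phi'$ be the part of the integral $\Phi$ over these intervals. Since $\ln(y_q/y_{q-1})\sim\ln(n_q/n_{q-1})\to\infty$, we have $\sum_q\int_{I_q}\mathrm ds/(s\bar m_q)\sim\Sigma$. So for large $n$, $\Phi'\le(1+C\varepsilon)\Sigma$ on $\mathcal G$. By Cauchy–Schwarz, $\mathbf E[\Phi';\mathcal G]\ge(1-C\varepsilon)\Sigma$. Hence $|\Phi'/\Sigma-1|\le C\sqrt\varepsilon$ with probability at least $1-C\sqrt\varepsilon$.

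On $\mathcal G$, the rest of the integral is negligible.

- On $[\varepsilon/y_q,1/(\varepsilon y_q)]$, with $q_0\le q\le i$, we have $\rho(s)\ge c\varepsilon ns\bar m_q$. These intervals contribute at most $C_\varepsilon\sum_q1/\bar m_q=o(\Sigma)$.
- The range $s\ge\varepsilon/y_{q_0-1}$ contributes $O(1)$, since $\rho(s)$ has order $n$ there.
- The range $s\le\varepsilon/y_i$ contributes at most $n/y_i=j_i/m_i$.

Lastly, $\sigma^2\ge cy_iX_{\ge i}\ge cnv_i$ on $\mathcal G$, so $n/\sigma\le Cj_i/m_i$. Also $\ln n=\ln n_i+\ln j_i\le o(\Sigma)+j_i/m_i$, because $m_l\to0$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## 5. Future work

Our theorems restrict the candidate sequences, by regularity or monotonicity, but not the offspring distribution. Several questions lie just beyond them.

1. Theorem 1.1 assumes that both the height and the width have a deterministic order. If $\mathsf W(T_n)=\Theta_{\mathbf P}(w_n)$ for a regular $(w_n)$, must the height have order (1.2) at every size? Proposition 3.2 only provides one good size in each window.
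2. Which non-monotone sequences can appear in Theorem 1.3?
3. For which $(w_n)$ can $\mathsf W(T_n)/w_n$ converge to $1$ in probability?
4. What replaces Theorem 1.1 for subcritical offspring distributions, and for simply generated trees in general?

## References

[1] L. Addario-Berry. Tail bounds for the height and width of a random tree with a given degree sequence. arXiv:1109.4626.

[2] L. Addario-Berry. Most trees are short and fat. arXiv:1703.10652.

[3] L. Addario-Berry, A. Brandenberger, J. Hamdan and C. Kerriou. Universal height and width bounds for random trees. arXiv:2105.03195.

[4] L. Addario-Berry and S. Donderwinkel. Random trees have height $O(\sqrt n)$. arXiv:2201.11773.

[5] L. Addario-Berry, S. Donderwinkel and I. Kortchemski. Critical trees are neither too short nor too fat. arXiv:2311.06163.

[6] A. Blanc-Renaudie. Limit of trees with fixed degree sequence. arXiv:2110.03378.

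[7] N. Deo and P. Micikevicius. A new encoding for labeled trees employing a stack and a queue. *Bull. Inst. Combin. Appl.* 34 (2002).

[8] S. Donderwinkel and R. Khanfir. Tight universal bounds on the height times the width of random trees. arXiv:2501.00458.

[9] M. Drmota and B. Gittenberger. On the profile of random trees. *Random Structures Algorithms* 10 (1997).

[10] T. Duquesne. A limit theorem for the contour process of conditioned Galton–Watson trees. *Ann. Probab.* 31 (2003).

[11] D. Foata and A. Fuchs. Réarrangements de fonctions et dénombrement. *J. Combin. Theory* 8 (1970).

[12] S. Janson. Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation. *Probab. Surv.* 9 (2012).

[13] G. Kersting. On the height profile of a conditioned Galton–Watson tree. arXiv:1101.3656.

[14] V. F. Kolchin. *Random Mappings.* Optimization Software, 1986.

[15] I. Kortchemski and L. Richier. Condensation in critical Cauchy Bienaymé–Galton–Watson trees. *Ann. Appl. Probab.* 29 (2019).

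[16] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[17] C. Marzouk. On scaling limits of random trees and maps with a prescribed degree sequence. arXiv:1903.06138.

[18] C. McDiarmid and B. Reed. Concentration for self-bounding functions and an inequality of Talagrand. *Random Structures Algorithms* 29 (2006).
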